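\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{open*}{Open question}

\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\zz{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sparse curves, low-degree curves and sumsets:\\
Linear bounds in the lost theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F\in\rr[X,Y]$ have degree $d\geq 1$, and let $G\in\rr[X,Y]$ have $t$ monomials, with set of exponents $A\subset\zz^2$. Koiran, Portier and Tavenas proved that the real solutions of
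$$F(X,Y)=G(X,Y)=0$$
form $O(d^3t+d^2t^3)$ connected components. We prove the bound
$$O\bigl(d^2\,|A+B|^2/|B|\bigr)$$
for every finite nonempty set $B\subset\zz^2$. It is $O(d^2t^2)$ when $B$ is a point, it is subquadratic in $t$ as soon as $|A+A|=o(t^{3/2})$, and it is $O(d^2t)$ when $|A+A|=O(t)$. We also obtain $O(d^2t(k+1))$ when all but $k$ exponents are collinear. The order $d^2t$ is optimal for both classes of supports.

For arbitrary supports we prove $O(d^2t)$ only on average, along a segment of coefficient vectors. Whether it holds for every system remains open.
\end{abstract}

\section{Introduction}

By Descartes' rule of signs, the number of real roots of a univariate polynomial is controlled by its number of terms, whatever its degree. Khovanskii~\cite{Kho91} extended this principle to systems. His bounds, and the sharper ones of Bihan and Sottile~\cite{BS07}, are exponential in the number of terms.

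This paper is about the system
\begin{equation}\label{system}
F(X,Y)=G(X,Y)=0,
\end{equation}
where $F$ has degree $d\geq1$ and $G$ has $t\geq 1$ monomials. The first bound for~\eqref{system} in terms of $d$ and $t$ was an unpublished result of Sevostyanov, now lost. Koiran, Portier and Tavenas~\cite{KPT15a}, who tell this story, showed with Wronskians that the set of real solutions has $O(d^3t+d^2t^3)$ connected components.

More is known when $F$ is linear. Avenda\~no~\cite{Ave09} proved that a finite solution set has at most $6t-4$ points, and Bihan and El Hilany~\cite{BEH17} lowered this to $6t-7$. When $F$ is a trinomial of arbitrary degree, the exponential bound of Li, Rojas and Wang~\cite{LRW03} was made cubic in~\cite{KPT15b} and refined by El Hilany and Tavenas~\cite{ET24}. The recent bound of Binyamini, Kiro, Logunov, Novikov and Zakharov~\cite{BKLNZ} for general sums of powers of polynomials is cubic as well. Quadratic bounds have been published for the multiplicity of one isolated solution with nonzero coordinates: Koiran and Skomra~\cite{KS20} obtained $\frac52d^2t^2$, and Mousseau~\cite{Mou26} treated the trinomial case.

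One cannot hope for less than $d^2t$ in order of magnitude (Proposition~\ref{lower}). Our aim is to reach this order, for every $F$ and all coefficients of $G$, under conditions on the support $A$ of $G$ alone. Write $A+B=\{a+b: a\in A,\ b\in B\}$. Our main result (Theorem~\ref{main}) bounds the number of connected components by
\begin{equation}\label{bound}
(d^2+3d)\,\frac{|A+B|^2}{|B|}+2d^2+4t,
\end{equation}
where $B$ is any finite nonempty subset of $\zz^2$. Taking a point for $B$ already improves on~\cite{KPT15a} for every support, with the bound $O(d^2t^2)$. The freedom to choose $B$ is what allows us to go below $t^2$. For instance, $B=A$ gives $O(d^2K^2t)$ when $|A+A|\leq Kt$. This covers dense polynomials in a bounded number of monomials of arbitrary degrees, a setting close to the dense fewnomials of Rusek, Shakalli and Sottile~\cite{RSS11}.

A second result (Theorem~\ref{collinear}) requires no additive structure. If all but $k$ points of $A$ lie on a line, there are $O(d^2t(k+1))$ components.

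We fall short of the bound $O(d^2t)$ in full generality: for a support with no structure, \eqref{bound} is quadratic in $t$. Section~\ref{optimal} shows that, for every support, the order $d^2t$ does hold on average.

\subsection*{Overview of the proof}

We do not use Wronskians. After a routine reduction, $F$ is irreducible and we count the real zeros of $G$ on the compact Riemann surface $C$ of $F$.

Let $f_1,\dots,f_n$ be the monomials with exponents in $A+B$. To each real zero $s$ of $G$ we attach an unknown polynomial $Q_s$ supported on $B$. We then build differentials $h_1,\dots,h_n$ on $C$ whose residues at $s$ are the coefficients of $GQ_s$. After imposing $O(d^2n^2)$ linear conditions on the $Q_s$, the forms $\im(h_jf_k)$ have well-behaved primitives $v_{jk}$ away from the real points of $C$. The key fact is that
$$u=\sum_{j,k}v_{jk}v_{kj}$$
is subharmonic, and that it tends to $0$ at the real points because $G$ vanishes at each $s$. The maximum principle and Hopf's lemma then force $Q_s=0$ for all $s$. So the number of unknowns, which is $|B|$ times the number of zeros, is at most the number of conditions.

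Setting a positive quantity against periods is in the spirit of Riemann's bilinear relations. The resulting count parallels the inequality of Brownawell and Masser~\cite{BM86} and of Voloch~\cite{Vol85}. The ideas of working with many multiples of a given polynomial, and of filtering them by order of divisibility, come from Diophantine approximation; see Corvaja and Zannier~\cite{CZ04,CZ08}.

\section{Technical Tools}\label{tools}

Section~\ref{sec:main} uses only the notation of Section~\ref{curves}, Proposition~\ref{key} and Corollary~\ref{single}. The reader may wish to take the last two on trust at first.

\subsection{Real algebraic curves}\label{curves}

Let $F\in\rr[X,Y]$ have degree $d$, be irreducible in $\cc[X,Y]$, and not be a constant multiple of $X$ or $Y$. Let $C$ be the normalization of the projective closure of $\{F=0\}$. It is a compact connected Riemann surface of genus $g\leq (d-1)(d-2)/2$.

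Complex conjugation induces an involution $\sigma$ of $C$. By Harnack's theorem, its fixed set $C(\rr)$ consists of at most $g+1$ disjoint circles. A meromorphic function or differential $\omega$ is \emph{real} if $\sigma^*\omega=\overline{\omega}$. A \emph{real coordinate} at a point of $C(\rr)$ is a local coordinate $z$, centred at this point, with $z\circ\sigma=\bar z$.

Let $S_0$ be the set of points of $C$ lying over the two axes or the line at infinity. B\'ezout's theorem gives $|S_0|\leq 3d$, so that
\begin{equation}\label{genus}
2g+|S_0|\leq d^2+2.
\end{equation}
Every Laurent monomial in $X,Y$ defines a real function on $C$ with no zero or pole outside $S_0$. Every nonsingular real point of $\{F=0\}$ off the axes comes from exactly one point of $C(\rr)\setminus S_0$.

For the rest of Section~\ref{tools}, we fix a finite $\sigma$-invariant set $S\subset C$ and a finite nonempty set $Z\subset C(\rr)\setminus S$. We denote by $\mathcal W$ the real vector space of real meromorphic differentials which have arbitrary poles in $S$, at most simple poles in $Z$, and no other poles.

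\subsection{Differentials with prescribed residues}

\begin{lemma}\label{residues}
Let $f$ be a nonzero real meromorphic function. Assume that outside $S$ it has no pole and has $\nu$ zeros, counted with multiplicity. There are a subspace $R\subset\rr^Z$ of codimension at most $\nu+1$ and a linear map $r\mapsto h$ from $R$ to $\mathcal W$ such that $\Res_s h=r_s$ for all $s\in Z$, and $hf$ is holomorphic at every point of $S$.
\end{lemma}

\begin{proof}
The divisor $D=\sum_{p\in S}\ord_p(f)\,p$ has degree $-\nu$. For a divisor $E$, let $\Omega(E)$ be the space of differentials $h$ with $\dv h\geq -E$, and let $\ell(E)$ be the dimension of the space of functions $\phi$ with $\dv\phi\geq -E$. The Riemann--Roch theorem reads $\dim\Omega(E)=\deg E+g-1+\ell(-E)$.

The residue map $\Omega(D+Z)\to\cc^Z$ has kernel $\Omega(D)$. Its rank is therefore
$$|Z|+\ell(-D-Z)-\ell(-D)\geq |Z|-(\nu+1).$$
Since $D$ and $Z$ are $\sigma$-invariant, this map is the complexification of its restriction to real differentials. We take for $R$ the image of this restriction, and choose a linear section.
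\end{proof}

\subsection{Harmonic primitives}

Let $U=C\setminus(C(\rr)\cup S)$. For $\omega\in\mathcal W$, the real $1$-form $\im\omega$ is closed on $U$. We need a primitive with controlled behaviour at the boundary of $U$.

\begin{lemma}\label{primitives}
There is a subspace $\mathcal W_0\subset\mathcal W$ of codimension at most $2g+|S|$, such that every $\omega\in\mathcal W_0$ has a function $v_\omega:U\to\rr$, depending linearly on $\omega$, with $dv_\omega=\im\omega$ and the following properties.
\begin{itemize}
\item[(a)] If $\omega\neq0$ and $z$ is a local coordinate centred at $p\in S$, then
$$v_\omega=O\bigl(|z|^{\ord_p(\omega)+1}\log(1/|z|)\bigr)\quad\text{as } z\to0.$$
\item[(b)] For every $q\in C(\rr)\setminus S$ there are bounded functions $\beta_s$ $(s\in Z)$, defined on $U$ near $q$ and independent of $\omega$, such that
$$v_\omega(z)=\sum_{s\in Z}\beta_s(z)\Res_s\omega+o(1)\quad\text{as } z\to q.$$
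\item[(c)] There is a point $q_0\in C(\rr)\setminus(S\cup Z)$, independent of $\omega$, near which $v_\omega(z)=\im\int_{q_0}^z\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $S$ has $s_1$ real points and $2s_2$ nonreal points. Orient the circles of $C(\rr)$. We choose a set $P_0\subset C(\rr)\setminus(S\cup Z)$ of base points as follows: one point on each circle that misses $S$, and one point just after each real $p\in S$, with no point of $S\cup Z$ in between. Every component of $C(\rr)\setminus S$ then contains a base point, and $|P_0|\leq g+1+s_1$.

\smallskip
\emph{Periods.} Cut $C$ along $C(\rr)$, so that each real point gives two boundary points, and remove the points coming from $S\cup Z$. This gives a surface with boundary $\Sigma$, whose interior is $U$ and whose Euler characteristic is $2-2g-2s_2$. Let $P\subset\partial\Sigma$ consist of the $2|P_0|$ copies of the base points. Each component of $\Sigma$ meets $P$.

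The involution $\sigma$ acts on $\Sigma$ without fixed points. The quotient $\Sigma/\sigma$ retracts onto a finite graph having the image of $P$ among its vertices. Hence $\Sigma$ retracts equivariantly onto a graph on which $\sigma$ acts freely. In each degree, the anti-invariant cochains of this graph relative to $P$ have half the total dimension. Also, $H^0(\Sigma,P;\rr)=0$. The anti-invariant part of $H^1(\Sigma,P;\rr)$ thus has dimension
$$\tfrac12\bigl(|P|-(2-2g-2s_2)\bigr)=|P_0|+g-1+s_2.$$

For $\omega\in\mathcal W$, the form $\im\omega$ is smooth, closed and anti-invariant on $\Sigma$. We require its class in $H^1(\Sigma,P;\rr)$ to vanish. It then has a unique primitive $v_\omega$ on $\Sigma$ vanishing on $P$, and $v_\omega\circ\sigma=-v_\omega$. Property (c) holds for any $q_0\in P_0$.

\smallskip
\emph{Real points.} The form $\im\omega$ vanishes along $\partial\Sigma$, so $v_\omega$ is locally constant there. In a real coordinate at $s\in Z$, we have on each half-disc
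$$v_\omega=\mathrm{const}+(\Res_s\omega)\arg z+O(|z|).$$
Hence the boundary value changes by $\pm\pi\Res_s\omega$ when we pass $s$. Joining $q$ to a base point inside $C(\rr)\setminus S$ gives (b).

\smallskip
\emph{Points of $S$.} Write $\omega=\sum_k a_kz^k\,dz$ near $p\in S$. Then
$$v_\omega=\kappa+\im\Bigl(a_{-1}\log z+\sum_{k\neq-1}\frac{a_k}{k+1}z^{k+1}\Bigr)$$
for a constant $\kappa$, and (a) holds at $p$ if $\kappa=0$.

If $p$ is real, we take a real coordinate that is positive on the side of the base point, and use this formula on each half-disc with the principal logarithm. The $a_k$ are real and $v_\omega$ vanishes on the positive axis, so $\kappa=0$.

If $p$ is not real, then $a_{-1}$ is purely imaginary because $v_\omega$ is single-valued. Thus $\kappa$ is a well-defined linear form in $\omega$. We require $\kappa=0$ at one point of each conjugate pair. Property (a) at the other point follows from $v_\omega\circ\sigma=-v_\omega$.

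Altogether we have imposed at most $|P_0|+g-1+2s_2\leq 2g+|S|$ linear conditions.
\end{proof}

\subsection{A consequence of the maximum principle}

It will be important that the subspace $\mathcal R$ below does not depend on the weights $w_j$.

\begin{proposition}\label{key}
Let $f_1,\dots,f_n$ be nonzero real meromorphic functions. Assume that outside $S$ the function $f_j$ has no pole and has $\nu_j$ zeros, counted with multiplicity. In the space of real matrices $(r_{js})_{1\leq j\leq n,\,s\in Z}$ there is a subspace $\mathcal R$ of codimension at most
$$(2g+|S|)\,n^2+n+\sum_{j=1}^n\nu_j$$
with the following property. Let $r\in\mathcal R$ and $w\in\rr^n$, and put
$$\phi_s=\sum_{j=1}^n w_jr_{js}f_j\qquad(s\in Z).$$
If every $\phi_s$ vanishes at every point of $Z$, then every $\phi_s$ is identically zero.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{residues} to each $f_j$. At the cost of $\sum_j(\nu_j+1)$ linear conditions on $r$, we get differentials $h_j\in\mathcal W$, depending linearly on $r$, such that $\Res_sh_j=r_{js}$ and $h_jf_j$ is holomorphic on $S$. All the products $h_jf_k$ lie in $\mathcal W$. Requiring them to lie in $\mathcal W_0$ costs at most $(2g+|S|)n^2$ further conditions. This defines $\mathcal R$.

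Let $r$ and $w$ satisfy the hypothesis. Put $\tilde f_j=w_jf_j$, let $v_{jk}$ be the function that Lemma~\ref{primitives} attaches to $h_j\tilde f_k\in\mathcal W_0$, and set
$$u=\sum_{j,k=1}^n v_{jk}v_{kj}.$$

\emph{The function $u$ is subharmonic on $U$.} In a local coordinate, write $h_j=\eta_j\,dz$. The function $v_{jk}$ is the imaginary part of a primitive of $\eta_j\tilde f_k$, so it is harmonic. Therefore
\begin{equation}\label{laplace}
\Delta u=2\sum_{j,k}\nabla v_{jk}\cdot\nabla v_{kj}
=2\re\sum_{j,k}\eta_j\tilde f_k\,\overline{\eta_k\tilde f_j}
=2\,\Bigl|\sum_j\eta_j\overline{\tilde f_j}\Bigr|^2\geq0.
\end{equation}

\emph{It tends to $0$ at every boundary point of $U$.} Let $p\in S$. If $h_j\tilde f_k$ and $h_k\tilde f_j$ are both nonzero, then
$$\ord_p(h_j\tilde f_k)+\ord_p(h_k\tilde f_j)=\ord_p(h_jf_j)+\ord_p(h_kf_k)\geq0.$$
By (a), the product $v_{jk}v_{kj}$ is $O(|z|^2\log^2|z|)$. If one of the two differentials is zero, so is this product.

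Now let $q\in C(\rr)\setminus S$. We have $\Res_s(h_j\tilde f_k)=r_{js}\tilde f_k(s)$. By (b), as we approach $q$,
\begin{align*}
u&=\sum_{s,s'\in Z}\beta_s\beta_{s'}\sum_{j,k}r_{js}\tilde f_k(s)\,r_{ks'}\tilde f_j(s')+o(1)\\
&=\sum_{s,s'\in Z}\beta_s\beta_{s'}\,\phi_s(s')\,\phi_{s'}(s)+o(1).
\end{align*}
The last sum is zero by hypothesis.

\smallskip
\emph{Conclusion.} The maximum principle gives $u\leq0$ on $U$. Take a real coordinate at the point $q_0$ of (c). Each $v_{jk}$ extends smoothly to a disc around $q_0$ and vanishes on its real diameter. Hence $u$ and $\nabla u$ vanish at $q_0$.

If $u$ were not identically zero on the upper half-disc, it would be negative there by the strong maximum principle. Hopf's lemma~\cite[Lemma~3.4]{GT} would then give a nonzero normal derivative at $q_0$. So $u=0$ on the half-disc, and~\eqref{laplace} yields $\sum_j\eta_j(z)\tilde f_j(\bar z)=0$ there. It follows that the convergent power series $\sum_j\eta_j(z)\tilde f_j(\zeta)$ in two variables is zero.

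For each $\zeta$ near $q_0$, the differential $\sum_j\tilde f_j(\zeta)h_j$ thus vanishes near $q_0$, and hence on all of $C$. Its residue at $s$ is $\phi_s(\zeta)$. So $\phi_s$ vanishes near $q_0$, and hence identically.
\end{proof}

\begin{corollary}\label{single}
With $f_1,\dots,f_n$ as in Proposition~\ref{key}, a nonzero function $f=\sum_jc_jf_j$ with $c_j\in\rr$ has at most $(2g+|S|)n^2+n+\sum_j\nu_j$ distinct zeros in $C(\rr)\setminus S$.
\end{corollary}

\begin{proof}
Let $Z$ be the set of these zeros. If $|Z|$ exceeds the bound, there is a nonzero $\rho\in\rr^Z$ such that the matrix $(c_j\rho_s)$ belongs to $\mathcal R$. With all $w_j=1$, we have $\phi_s=\rho_sf$, which vanishes on $Z$. Hence $\rho_sf=0$ for all $s$, a contradiction.
\end{proof}

\section{Intersecting a sparse curve with a low-degree curve}\label{sec:main}

Throughout this section, $F\in\rr[X,Y]$ has degree $d\geq1$, and $G\in\rr[X,Y]$ is nonzero, with support $A$ and $t=|A|$. All implied constants are absolute.

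\begin{theorem}\label{main}
For every finite nonempty set $B\subset\zz^2$, the set of real solutions of~\eqref{system} has at most
$$(d^2+3d)\,\frac{|A+B|^2}{|B|}+2d^2+4t$$
connected components. This is $O(d^2|A+B|^2/|B|)$.
\end{theorem}

The last assertion holds because $|A+B|\geq\max(t,|B|)$.

\begin{corollary}\label{cases}
The number of connected components is:
\begin{itemize}
\item[(i)] $O(d^2t^2)$ in all cases;
\item[(ii)] $O(d^2K^2t)$ if $|A+A|\leq Kt$ or $|A-A|\leq Kt$;
\item[(iii)] $O(d^2k^24^rN_1\cdots N_r)$ if $G=\sum_{j=1}^k m_jP_j(\mu_1,\dots,\mu_r)$, where the $m_j$ and $\mu_i$ are arbitrary monomials and each $P_j$ has degree less than $N_i$ in its $i$-th variable.
\end{itemize}
\end{corollary}

\begin{proof}
Take $B=\{0\}$ for (i), and $B=\pm A$ for (ii). For (iii), let $B$ be the set of exponents of the monomials $\mu_1^{n_1}\cdots\mu_r^{n_r}$ with $0\leq n_i<N_i$. Then $A+B$ is covered by $k2^r$ translates of $B$, and $|B|\leq N_1\cdots N_r$.
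\end{proof}

\begin{theorem}\label{collinear}
If all but $k$ points of $A$ lie on a line, the set of real solutions of~\eqref{system} has $O(d^2t(k+1))$ connected components.
\end{theorem}

Both theorems reduce to the following statement on irreducible curves.

\begin{proposition}\label{irreducible}
Let $F$ be as in Section~\ref{curves}, and assume that $F$ does not divide $G$. Let $M$ be the number of distinct zeros of $G$ in $C(\rr)\setminus S_0$.
\begin{itemize}
\item[(i)] If $B\subset\zz^2$ is finite and nonempty and $n=|A+B|$, then
$$M\,|B|\leq (d^2+2)n^2+n.$$
\item[(ii)] If all but $k$ points of $A$ lie on a line, then $M=O(d^2t(k+1))$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{collinear} from Proposition~\ref{irreducible}]
Let the $F_i$ be the distinct irreducible factors of $F$ in $\rr[X,Y]$, and let $d_i=\deg F_i$. The number of components is at most the sum, over $i$, of the numbers of components of $\{F_i=G=0\}$. Each factor falls under the first applicable case below.
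\begin{enumerate}
\item $F_i$ divides $G$. The set is then $\{F_i=0\}$, which has at most $d_i(2d_i-1)$ components by the Oleinik--Petrovski--Thom--Milnor bound~\cite{Mil64}.
\item $F_i$ is reducible over $\cc$. It is then the product of two coprime conjugate factors, and both vanish at its real zeros. By B\'ezout's theorem there are at most $d_i^2/4$ of these zeros.
\item $F_i$ is a constant multiple of $X$ or of $Y$. Descartes' rule gives at most $2t-1$ solutions.
\item Proposition~\ref{irreducible} applies to $F_i$; let $M_i$ be the number that it bounds. The curve has at most $d_i(d_i-1)$ singular points and at most $2d_i$ points on the axes. There are thus at most $M_i+2d_i^2$ solutions.
\end{enumerate}
The total is at most $2d^2+4t+\sum_iM_i$. We have $\sum_id_i^2\leq d^2$, and there are at most $d$ factors. So (i) gives $\sum_iM_i\leq(d^2+3d)n^2/|B|$, and (ii) gives $\sum_iM_i=O(d^2t(k+1))$.
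\end{proof}

We turn to the proof of the proposition. For (i), the monomials with exponents in $B$ may be linearly dependent on $C$, so that a nonzero polynomial supported on $B$ may vanish on the whole curve. The weights in Proposition~\ref{key} are there to deal with this.

\begin{proof}[Proof of Proposition~\ref{irreducible}(i)]
Let $Z$ be the set of the $M$ zeros. We may assume that $Z$ is nonempty. For $\lambda=(\lambda_1,\lambda_2)\in A+B$, let $f_\lambda$ be the function $X^{\lambda_1}Y^{\lambda_2}$ on $C$. Apply Proposition~\ref{key} to these $n$ functions, with $S=S_0$. All the $\nu_\lambda$ are zero. By~\eqref{genus}, the subspace $\mathcal R$ has codimension at most $(d^2+2)n^2+n$.

Consider the families $(Q_s)_{s\in Z}$ of real Laurent polynomials supported on $B$. They form a space of dimension $M|B|$. To such a family we associate linearly the matrix $r$, where $r_{\lambda s}$ is the coefficient of $X^{\lambda_1}Y^{\lambda_2}$ in $GQ_s$. Suppose that the inequality in (i) fails. Then some nonzero family has $r\in\mathcal R$.

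The polynomial $F$ is prime in $\rr[X^{\pm1},Y^{\pm1}]$. Let $e\geq0$ be the largest integer such that $F^e$ divides all the $Q_s$, and write $Q_s=F^e\tilde Q_s$.

Since $F$ is not a monomial, it is not an eigenvector of both operators $X\partial_X$ and $Y\partial_Y$. By symmetry, we may assume that it is not an eigenvector of $\theta=X\partial_X$. As $\deg\theta F\leq\deg F$, this means that $F$ does not divide $\theta F$.

Choose the weights $w_\lambda=\lambda_1^e$, with the convention $0^0=1$. The function $\phi_s$ of Proposition~\ref{key} is then the restriction to $C$ of $\theta^e(GQ_s)$. By Leibniz' rule,
$$\theta^e(GQ_s)\equiv e!\,(\theta F)^e\,G\,\tilde Q_s\pmod F.$$
The factor $G$ shows that every $\phi_s$ vanishes on $Z$. By Proposition~\ref{key}, every $\phi_s$ is zero on $C$, so $F$ divides $(\theta F)^eG\tilde Q_s$. But $F$ divides neither $\theta F$ nor $G$. It therefore divides all the $\tilde Q_s$, which contradicts the choice of $e$.
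\end{proof}

For (ii), we first remove the collinear terms by differentiation, as in the classical proof of Descartes' rule. We then apply Corollary~\ref{single} to what is left.

\begin{proof}[Proof of Proposition~\ref{irreducible}(ii)]
Let $l=t-k$. After dividing by a monomial, we can write
$$G=\sum_{i=1}^{l}c_i\mu^{\alpha_i}+\sum_{j=1}^kc'_jm_j,$$
where $\mu$ and the $m_j$ are Laurent monomials and $\alpha_i\in\zz$. If $\mu$ is constant on $C$, then $G$ is on $C$ a combination of $k+1$ monomials. Corollary~\ref{single} gives $M=O(d^2(k+1)^2)$, which suffices.

Otherwise, $\omega_0=d\mu/\mu$ is a nonzero real differential whose poles are simple and lie in $S_0$. The divisor
$$E=\dv\omega_0+\sum_{p\in S_0}p$$
is effective, of degree $2g-2+|S_0|\leq d^2$. Let $S$ be the union of $S_0$ and the support of $E$. The set $C(\rr)\setminus S$ has at most $c=|S|+g+1=O(d^2)$ components.

Define the derivation $\delta\psi=d\psi/\omega_0$. Put $\psi_0=G$ and, for $1\leq i\leq l$,
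$$\psi_i=(\delta-\alpha_i)\psi_{i-1}=\mu^{\alpha_i}\,\delta(\mu^{-\alpha_i}\psi_{i-1}).$$
These functions have no pole outside $S$. When $\psi_i\neq0$, let $z_i$ be its number of distinct zeros in $C(\rr)\setminus S$. We have $M\leq z_0+d^2$, and Rolle's theorem gives $z_{i-1}\leq z_i+c$ whenever $\psi_i\neq0$.

Suppose that some $\psi_i$ is zero, and take the first such $i$. Then $\psi_{i-1}$ is a nonzero constant multiple of $\mu^{\alpha_i}$. Hence $z_{i-1}=0$ and $M=O(d^2t)$.

We may thus assume that $\psi_l\neq0$. The operators $\delta-\alpha_i$ commute, and their product kills each $\mu^{\alpha_i}$. Hence $\psi_l=\sum_{j=1}^kc'_jR_jm_j$, where $R_j$ is obtained from the constant $1$ by $l$ steps of the form
$$R\longmapsto \delta R+\Bigl(\frac{\delta m_j}{m_j}-\alpha_i\Bigr)R.$$
The poles of $dm_j/m_j$ are simple and lie in $S_0$, so the polar divisor of $\delta m_j/m_j$ is at most $E$. At a point where $E(p)=0$, one step creates no pole. At a point where $E(p)>0$, it raises the order of the pole by at most $E(p)+1\leq2E(p)$.

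The polar divisor of $R_j$ is therefore at most $2lE$. If $R_j\neq0$, it has at most $2ld^2$ zeros. Corollary~\ref{single}, applied to the nonzero functions $R_jm_j$, yields
$$z_l\leq(2g+|S|)k^2+k+2kld^2=O(d^2tk).$$
Since $M\leq z_l+lc+d^2$, the proof is complete.
\end{proof}

\section{The order \texorpdfstring{$d^2t$}{d2t}}\label{optimal}

An arithmetic progression $A$ is collinear and satisfies $|A+A|<2|A|$. The next example therefore shows that Corollary~\ref{cases}(ii) for a fixed $K\geq2$, and Theorem~\ref{collinear} for a fixed $k$, are optimal up to a constant factor.

\begin{proposition}\label{lower}
For all $d\geq1$ and $t\geq2$, there is a system~\eqref{system} whose solution set is finite and contains at least $(t-1)d(d+3)/2$ points of the positive quadrant, and in which the support of $G$ is an arithmetic progression.
\end{proposition}

\begin{proof}
The $N=\binom{d+2}2$ integers $i+(d+1)j$, with $i,j\geq0$ and $i+j\leq d$, are distinct. By linear algebra, there is a nonzero $F$ of degree at most $d$ such that $F(X,X^{d+1})$ vanishes at $N-1$ given positive points. By Descartes' rule, these roots are simple and all $N$ coefficients of $F$ are nonzero.

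For $c$ close to $1$, the nonzero polynomial $F(X,cX^{d+1})$ still has $N-1=d(d+3)/2$ positive roots. We take $G=\prod_{i=1}^{t-1}(Y-c_iX^{d+1})$, with distinct $c_i$ close to $1$.
\end{proof}

We end with a bound on average that holds for every support. The proofs above need integer exponents, since the monomials must be real on all of $C(\rr)$. The next one does not.

\begin{proposition}\label{average}
Let $F$ have degree $d\geq1$. Let $G=\sum_{j=1}^tc_jX^{a_j}Y^{b_j}$ have nonzero real coefficients and distinct exponents in $\rr^2$, and put $G^+=\sum_j|c_j|X^{a_j}Y^{b_j}$. Let $N(\tau)$ be the number of isolated solutions of $F=G-\tau G^+=0$ in the open positive quadrant. Then
$$\int_{-1}^1N(\tau)\,d\tau=O(d^2t).$$
\end{proposition}

In particular, for $0<\varepsilon\leq 1$, a relative change of at most $\varepsilon$ in each coefficient of $G$ suffices to bring the number of isolated positive solutions down to $O(d^2t/\varepsilon)$.

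\begin{proof}
Factoring $F$ as in Section~\ref{sec:main}, we may assume that it is as in Section~\ref{curves}, and we may discard its singular points. By symmetry, we may also assume that $X$ is not constant on $C$.

Take $\mu=X$ in the proof of Proposition~\ref{irreducible}(ii). The function $\gamma=(dY/Y)/(dX/X)$ has polar divisor at most $E$, so its degree is at most $d^2$. If it is not constant, it has $O(d^2)$ critical points by the Riemann--Hurwitz formula. Remove from $C(\rr)$ the set $S_0$, the support of $E$, these critical points, and one more point on each circle. This removes $O(d^2)$ points and leaves $O(d^2)$ arcs.

Fix an arc lying in the positive quadrant, and let $p_j=|c_j|X^{a_j}Y^{b_j}$. On this arc $\gamma$ is constant or strictly monotone, and
$$d\log(p_i/p_j)=\bigl(a_i-a_j+(b_i-b_j)\gamma\bigr)\,dX/X.$$
Hence each ratio $p_i/p_j$ is constant or takes every value at most twice.

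Let $T_1,\dots,T_t$ be independent exponential random variables of mean $1$. At a point $q$ of the arc, let $J(q)$ be the index that minimizes $T_j/p_j(q)$. It equals $j$ with probability $p_j(q)/G^+(q)$. So $(G/G^+)(q)$ is the expectation of the sign of $c_{J(q)}$.

Along any finite increasing sequence of points of the arc, the values of $J$ almost surely contain no subsequence $i,j,i,j$ with $i\neq j$. By the Davenport--Schinzel bound~\cite{SA95}, they change at most $2t-2$ times. The total variation of $G/G^+$ on the arc is therefore at most $4t-4$.

This variation is the integral over $\tau$ of the number of points of the arc where $G/G^+=\tau$. Summing over the arcs gives the result.
\end{proof}

\begin{open*}
Does the set of real solutions of~\eqref{system} have $O(d^2t)$ connected components for every support and every choice of coefficients?
\end{open*}

\end{document}
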